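\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand\Z{\mathbf{Z}}
\newcommand\R{\mathbf{R}}
\newcommand\calM{\mathcal{M}}
\newcommand\supp{\operatorname{supp}}
\newcommand\tr{\operatorname{tr}}
\newcommand\dist{\operatorname{dist}}
\newcommand\Free{\mathsf{free}}
\newcommand\Equal{\mathsf{equal}}
\newcommand\Parent{\mathsf{parent}}
\newcommand\Next{\mathsf{next}}

\title{On asymptotically nilpotent cellular automata on subshifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
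Let $X$ be a $d$-dimensional subshift of finite type, and let $f$ be a cellular automaton on $X$ all of whose orbits converge to the constant configuration $0$. We show that if $d=2$, then some power of $f$ is constant. No mixing assumption is needed. This answers a question of Salo from 2012.

The statement fails for every $d\geq 3$. We construct a non-trivial three-dimensional subshift of finite type whose configurations have a bounded number of non-zero symbols on each line of a fixed direction.
\end{abstract}

\section{Introduction}

Let $A$ be a finite set with a distinguished symbol $0$. A \emph{subshift} is a non-empty, closed, shift-invariant set $X\subset A^{\Z^d}$. It is \emph{of finite type}, or an \emph{SFT}, if it is defined by forbidding finitely many patterns. A \emph{cellular automaton} on $X$ is a continuous map $f\colon X\to X$ commuting with the shifts. It is \emph{asymptotically nilpotent} if $f^t(x)$ converges to the constant configuration $0$ for every $x\in X$, and \emph{nilpotent} if $f^t(X)=\{0\}$ for some $t$. In terms of the sets
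\[
H(x)=\{t\geq 0 : f^t(x)(0)\neq 0\},\qquad x\in X,
\]
the first property says that each $H(x)$ is finite, and the second that their union is finite. Following Salo and T\"orm\"a \cite{ST}, we call $X$ \emph{nil-rigid} if the first property implies the second.

Guillon and Richard proved that one-dimensional full shifts \cite{GR08} and transitive SFTs \cite{GR10} are nil-rigid. Salo \cite{Sa12} extended this to all one-dimensional SFTs and, in every dimension, to the SFTs in which finitely supported configurations are dense. He asked whether any two-dimensional SFT fails to be nil-rigid. Salo and T\"orm\"a \cite{ST} later treated block gluing SFTs over $\Z^2$, as well as expansive actions of many groups under a gluing hypothesis together with density of homoclinic points. See \cite{Th} for a survey. Beyond dimension one, the hypotheses of these results supply a large stock of configurations, whereas a general SFT may have no finitely supported or periodic configuration other than $0$.

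Our first result answers Salo's question.

\begin{theorem}\label{thm:two}
Every asymptotically nilpotent cellular automaton on a subshift of finite type over $\Z^2$ is nilpotent.
\end{theorem}

Finite type is needed even for $d=1$: the shift map on the sequences with at most one non-zero symbol is asymptotically nilpotent and bijective. By work of Pavlov and Schraudner \cite{PS}, those sequences cannot form the set of rows of a two-dimensional SFT. Our second result shows that a similar phenomenon does occur in an SFT once a third dimension is available.

\begin{theorem}\label{thm:three}
There is a subshift of finite type $X\neq\{0\}$ over $\Z^3$ such that every $x\in X$ has at most $960$ non-zero symbols on each line $p+\Z(1,1,1)$.
\end{theorem}

The shift by $(1,1,1)$ is then an asymptotically nilpotent automorphism of $X$. To our knowledge, this is the first SFT over any $\Z^d$ that is not nil-rigid. The definitions above make sense over every group, and the two theorems combine as follows.

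\begin{corollary}\label{cor:groups}
Let $G$ be a group containing $\Z^d$ with finite index. All subshifts of finite type over $G$ are nil-rigid if and only if $d\leq 2$.
\end{corollary}

We have not optimized the constant in Theorem~\ref{thm:three}.

\begin{question}
Can $960$ be replaced by $1$?
\end{question}

The starting point for Theorem~\ref{thm:two} is an argument of Caprace, Goffer, Lederle and Tsankov \cite{CGLT}, who show that a minimal system of compact subsets of a paracompact, locally compact space has relatively compact union. They play the syndeticity of return times against a nested sequence of hitting conditions, whose limit would be a non-compact set. We run this argument on the space-time diagrams of $f$. If $f$ is not nilpotent, it yields a diagram in which each site is non-zero a \emph{bounded} number of times. In dimension two, that bound forces some configuration to look like a single wire moving at positive speed. Cutting the wire and reassembling it periodically leads to a contradiction.

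In dimension three, such a bound leaves room for a sparse self-similar set that is nevertheless large enough to meet all its translates. Theorem~\ref{thm:three} is obtained by enforcing a set of this kind with local rules.

\section{Preliminaries}

We use the supremum norm, and write $\Lambda_n=[-n,n]^d\cap\Z^d$ and $(\sigma^p x)(q)=x(p+q)$. The \emph{support} $\supp x$ is the set of sites where $x$ is non-zero, and $x$ is \emph{finite} if its support is. We denote by $C$ the clopen set of configurations that are non-zero at the origin.

Besides standard ergodic theory, the only result used without proof is the following.

\begin{theorem}[Guillon--Richard \cite{GR10} in the transitive case, Salo \cite{Sa12} in general]\label{thm:one}
Every subshift of finite type over $\Z$ is nil-rigid.
\end{theorem}

\subsection{From finite to uniformly finite}

The subshifts we deal with have no minimal subsystem except $\{0\}$. We therefore work with subshifts that are minimal among the non-zero ones. This device is used by Salo \cite{Sa20} to study planar subshifts with finitely supported rows, and the two statements below are close to his.

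\begin{lemma}\label{lem:syndetic}
Every subshift $Y\neq\{0\}$ contains a subshift $Y_0\neq\{0\}$ with the following property. For every non-empty open $W\subset Y_0$ there is a finite set $F\subset\Z^d$ such that, whenever $y\in Y_0$ and $p\in\supp y$, we have $\sigma^{p+g}y\in W$ for some $g\in F$.
\end{lemma}

\begin{proof}
By compactness and Zorn's lemma, there is a subshift $Y_0\subset Y$ that is minimal among those meeting $C$. Every non-zero point of $Y_0$ has a dense orbit in $Y_0$. Hence the sets $\sigma^{-g}W$ cover the compact set $Y_0\cap C$, and finitely many of them suffice.
\end{proof}

\begin{proposition}\label{prop:uniform}
Let $Y\neq\{0\}$ be a subshift and let $e\in\Z^d$ be non-zero. Suppose that $\{n\geq 0: y(ne)\neq 0\}$ is finite for every $y\in Y$. Then there are a non-zero $y\in Y$ and an integer $k$ such that every line $p+\Z e$ contains at most $k$ points of $\supp y$.
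\end{proposition}

\begin{proof}
Take $Y_0$ from Lemma~\ref{lem:syndetic}. We claim that there are a non-empty open set $W\subset Y_0\cap C$ and an integer $N$ such that $y(ne)=0$ for all $y\in W$ and $n\geq N$. Otherwise, starting from $W_0=Y_0\cap C$, we find $0<n_1<n_2<\cdots$ such that the clopen sets
\[
W_m=\{y\in W_{m-1}: y(n_me)\neq0\}
\]
are all non-empty. A point of their intersection contradicts the hypothesis.

Let $y\in Y_0$ be non-zero. For every $p$, two elements of $\{n:\sigma^{p+ne}y\in W\}$ differ by less than $N$, so this set has at most $N$ elements. If $F$ is associated with $W$ by Lemma~\ref{lem:syndetic}, we may take $k=N|F|$.
\end{proof}

\subsection{Mortal configurations in the plane}

Until the end of Section~\ref{sec:two}, let $f$ be an asymptotically nilpotent cellular automaton on an SFT $X\subset A^{\Z^2}$. Note that $0\in X$ and $f(0)=0$. Fix an integer $r\geq1$ such that membership in $X$ is decided by the patterns on translates of $\Lambda_r$, and such that $f(x)(p)$ depends only on the restriction of $x$ to $p+\Lambda_r$.

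A \emph{path} is a sequence of sites with steps of length at most $2r$, and the \emph{components} of $x$ are the path components of $\supp x$. A translate of $\Lambda_r$ meets at most one component. So if we erase any family of components of $x\in X$, the result is in $X$. Similarly, if configurations $x_n\in X$ have supports at pairwise distance greater than $2r$, then their superposition $\sum x_n$ is in $X$, and $f(\sum x_n)=\sum f(x_n)$.

We call $x$ \emph{mortal} if $f^t(x)=0$ for some $t$. The \emph{trail} of $x$ is
\[
\tr(x)=\bigcup_{t\geq0}\supp f^t(x).
\]
The next three lemmas follow the method of \cite{Sa12}. We prove them in the form needed here.

\begin{lemma}\label{lem:periodic}
If $x\in X$ is fixed by a non-zero translation, then $x$ is mortal.
\end{lemma}

\begin{proof}
Write the translation as $mv$, where $m\geq1$ and $(v,w)$ is a basis of $\Z^2$. Under $\sigma^w$, the points of $X$ fixed by $\sigma^{mv}$ form a one-dimensional SFT over the alphabet $A^m$. It is preserved by $f$, so Theorem~\ref{thm:one} applies.
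\end{proof}

For a linear subspace $L\subset\R^2$, let $\calM_L$ be the set of mortal configurations in $X$ whose support lies within bounded distance of $L$.

\begin{lemma}\label{lem:confined}
There is $\rho=\rho(L)$ such that $\dist(p+L,\supp x)<\rho$ for all $x\in\calM_L$ and $p\in\tr(x)$.
\end{lemma}

\begin{proof}
Suppose not. After translating, we find $x\in\calM_L$ with $0\in\tr(x)$ and $\dist(L,\supp x)$ arbitrarily large. Choose such configurations $x_1,x_2,\dots$ inductively, with $f^{T_n}(x_n)=0$, so that $\dist(L,\supp x_n)$ exceeds $rn$ and also exceeds
\[
\sup_{q\in\supp x_m}\dist(L,q)+2r(T_m+1)\qquad\text{for all } m<n.
\]
For every $t$, the non-empty sets among the $\supp f^t(x_n)$ are at pairwise distance greater than $2r$. Thus $x=\sum x_n$ lies in $X$ and $f^t(x)=\sum f^t(x_n)$. The orbit of $x_n$ is non-zero at the origin at some time greater than $n$. Hence $H(x)$ is infinite, a contradiction.
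\end{proof}

\begin{lemma}\label{lem:finite}
There is $T\geq1$ such that $f^T(x)=0$ for every finite $x\in X$.
\end{lemma}

\begin{proof}
Let $x$ be finite and let $L$ be the horizontal axis. For large $n$, the configuration $\sum_{m\in\Z}\sigma^{(mn,0)}x$ belongs to $\calM_L$ by Lemma~\ref{lem:periodic}. These configurations converge to $x$, so Lemma~\ref{lem:confined} confines $\tr(x)$ to a horizontal strip. In the same way it lies in a vertical strip. Thus $\tr(x)$ is finite, and $x$ is mortal because $f^t(x)\to0$.

Let $\rho=\rho(\{0\})$. By compactness, there is $T\geq 1$ such that for every $x\in X$ some $f^t(x)$ with $t\leq T$ vanishes on $\Lambda_\rho$. If $x$ is finite, Lemma~\ref{lem:confined} gives $0\notin\tr(f^t(x))$, so $f^T(x)(0)=0$. The same holds for all translates of $x$.
\end{proof}

\section{The main result in dimension two}\label{sec:two}

Assume, for a contradiction, that $f$ is not nilpotent. Replacing $f$ by $f^T$ and enlarging $r$, we may assume that $f(x)=0$ for all finite $x$. Let $x^\infty$ be obtained from $x$ by erasing its finite components. The erased part is a limit of finite elements of $X$, so
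\begin{equation}\label{eq:infinite}
f(x)=f(x^\infty)\qquad\text{for all }x\in X.
\end{equation}
A \emph{band} is a set $\beta_i=\{i,\dots,i+2r-1\}\times\Z$. A path cannot pass from one side of a band to the other without meeting it.

\paragraph{Finding a wire.}
The following proposition is where the dimension matters. It is proved by taking a local limit, in the spirit of the theorem of Benjamini and Hutchcroft \cite{BH} on graphs whose volume is comparable to their diameter.

\begin{proposition}\label{prop:wire}
Possibly after exchanging the two coordinates, there are $x\in X$, an integer $k$, a real number $\theta$, and sites $z_m=(i_m,j_m)$, $m\in\Z$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item We have $z_0=0$ and $i_{m+1}-i_m\geq 2r$, and $i_m/m$ has a finite limit as $|m|\to\infty$.
\item The restriction of $\sigma^{z_m}x$ to $\beta_0$ does not depend on $m$.
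\item The supremum of $|j-\theta i|$ over the sites $(i,j)\in\supp x\cup\{z_m:m\in\Z\}$ with $|i|\leq n$ is finite, and is $o(n)$ as $n\to\infty$.
\item For each $t\geq1$, the support of $f^t(x)$ meets every band. Each site belongs to at most $k$ of these supports.
\end{enumerate}
\end{proposition}

\begin{proof}
For $y\in A^{\Z^3}$, write $y_t(i,j)=y(i,j,t)$. Let $Y$ be the subshift of all $y$ with $y_t\in X$ and $y_{t+1}=f(y_t)$ for every $t\in\Z$. For each $n$, some element of $f^n(X)$ is non-zero at the origin, so $Y\neq\{0\}$ by compactness. Proposition~\ref{prop:uniform} with $e=(0,0,1)$ gives $k$ and $y^*\in Y\cap C$ such that
\begin{equation}\label{eq:sparse}
\#\{t: y(i,j,t)\neq0\}\leq k\qquad\text{for all }(i,j)
\end{equation}
holds for $y=y^*$. It then holds on the orbit closure $Z$ of $y^*$. By the \emph{line} $(i,t)$ we mean the set $\{i\}\times\Z\times\{t\}$. Let $M_{i,t}(y)$ be the number of non-zero sites of $y$ on it.

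\medskip
\emph{Claim 1:} Possibly after exchanging $i$ and $j$, there is a $\Z^3$-invariant Radon measure $\nu$ on $Z\setminus\{0\}$ giving positive mass to
\[
F=\{y\in Z\cap C: M_{0,0}(y)<\infty,\text{ and the component of $0$ in $y_0$ is infinite}\}.
\]

\emph{Proof:} Let $1\leq t\leq n$. By \eqref{eq:infinite}, an infinite component of $y^*_{-t}$ meets $\Lambda_{rn}$. Follow a path in it until just before it leaves $\Lambda_{2rn}$. Along this path one of the two coordinates takes at least $n/2$ values. The same coordinate works for at least half of the $t$, and we may assume that it is the first one for infinitely many $n$. For these $n$, at least $n^2/4$ lines contain a site of $\Lambda_{2rn}\times[-n,-1]$ that belongs to an infinite component of its time slice.

By \eqref{eq:sparse}, the box $\Lambda_{3rn}\times[-n,-1]$ contains at most $49kr^2n^2$ non-zero sites of $y^*$. So fewer than $n^2/8$ lines contain more than $K=400kr^2$ of them. Let $F_m$ be the set of $y\in Z\cap C$ that have at most $K$ non-zero sites in $\{0\}\times[-m,m]\times\{0\}$ and for which the component of $0$ in $y_0$ is not contained in $\Lambda_m$. The sets $F_m$ are clopen and decreasing, and $\bigcap_m F_m\subset F$. If $rn\geq m$, we have shown that $\sigma^py^*\in F_m$ for at least $n^2/8$ sites $p\in\Lambda_{2rn}\times[-n,-1]$.

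Choose a compactly supported Lipschitz function $\psi\colon\R^3\to[0,1]$ equal to $1$ on $[-2r,2r]^3$, and set
\[
\nu_n=\frac1{n^2}\sum_{p\in\Z^3}\psi(p/n)\,\delta_{\sigma^py^*}.
\]
A compact open set $U\subset Z\setminus\{0\}$ is covered by finitely many translates of $C$. By \eqref{eq:sparse}, only $O(n^2)$ sites $p$ of norm $O(n)$ satisfy $\sigma^py^*\in U$. Therefore $\nu_n(U)=O(1)$, and $\nu_n(\sigma^qU)-\nu_n(U)=O(1/n)$ for each fixed $q$. A subsequence thus converges vaguely to an invariant Radon measure $\nu$. We have $\nu(F_m)\geq1/8$ for all $m$, whence $\nu(F)\geq1/8$. \qed

\medskip
Let $E$ be the invariant Borel set of non-zero $y\in Z$ with $M_{i,t}(y)<\infty$ for all $(i,t)$.

\medskip
\emph{Claim 2:} $\nu(F\setminus E)=0$.

\emph{Proof:} Let $D=\{y\in Z: 0<M_{0,0}(y)<\infty\}$, and let $D_0\subset D$ consist of those $y$ whose highest non-zero site on the line $(0,0)$ is the origin. Then $D$ is the disjoint union of the sets $\sigma^{(0,j,0)}D_0$. By invariance,
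\begin{align*}
\int_{D_0}M_{i,t}\,d\nu&=\sum_j\nu\{y\in D_0:y(i,j,t)\neq0\}\\
&=\nu\{y\in D:y(i,0,t)\neq0\}\leq\nu(Z\cap C)<\infty.
\end{align*}
So almost every point of $D_0$, and hence of $D\supset F$, lies in $E$. \qed

\medskip
The vertical shifts $\sigma^{(0,j,0)}$ act freely on $E$. They have a Borel fundamental domain: enumerate the lines, and require the highest non-zero site on the first non-zero line to have $j=0$. Restricting $\nu$ to a fundamental domain defines a measure $\mu$ on the quotient $\overline E$, independent of the domain chosen. In particular, $\mu$ is invariant under the horizontal and time shifts. Moreover,
\begin{equation}\label{eq:mass}
\int_{\overline E}M_{i,t}\,d\mu=\nu(E\cap C)<\infty.
\end{equation}
Let $P\subset\overline E$ be the set of classes of those $y$ for which $y_0$ has an infinite component. It is invariant under horizontal shifts, and $\mu(P)>0$ by Claims 1 and 2. Call a planar configuration \emph{spanning} if any two bands are met by a common infinite component.

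\medskip
\emph{Claim 3:} We have $\mu(P)<\infty$, and for almost every $y\in P$ all the $y_t$ are spanning.

\emph{Proof:} Let $P_i^+$ be the set of $y\in\overline E$ such that some component of $y_0$ meets all bands $\beta_{i'}$ with $i'\geq i$. Define $P_i^-$ likewise with $i'\leq i$. An infinite component is horizontally unbounded, since each line has finitely many non-zero sites. Hence $P$ is the union of all the $P_i^\pm$. The sets $P_i^+$ are nested, are translates of each other, and have finite measure by \eqref{eq:mass}. So they coincide up to null sets, and the same goes for the $P_i^-$. It follows that $\mu(P)<\infty$ and that $y_0$ is spanning for almost every $y\in P$.

If $y\in P$, then $y_{-1}$ has an infinite component by \eqref{eq:infinite}. Thus the backward time shift maps $P$ into itself. Since $\mu(P)<\infty$, the set $P$ is invariant under all time shifts up to null sets. \qed

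\medskip
For almost every $y\in P$, the restriction of $y_0^\infty$ to $\beta_0$ is a non-zero pattern of finite support, defined up to vertical translation. There are countably many such patterns, so one of them, say $u$, occurs on a set $P_u\subset P$ of positive measure. By Poincar\'e recurrence, for almost every $y\in P_u$ the indices $i$ for which $y_0^\infty$ shows $u$ on $\beta_i$ form a sequence
\[
\cdots<i_{-1}<i_0=0<i_1<\cdots.
\]
Let $j_m$ be the largest height of a non-zero site of $y_0^\infty$ in $\beta_{i_m}$. We choose the representative $y$ with $j_0=0$. Let $\Pi_m$ be the set of $(i,j)\in\supp y_0^\infty$ with $i_m\leq i<i_{m+1}+2r$, and let $h_m$ be its diameter.

Every point of $\Pi_m$ lies in a horizontally unbounded component, so it is joined within $\Pi_m$ to one of the bands $\beta_{i_m}$ and $\beta_{i_{m+1}}$. As $y_0$ is spanning, some path in $\Pi_m$ meets both bands. Consequently
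\[
|j_{m+1}-j_m|\leq h_m\leq \max(2r,\operatorname{diam}\supp u)\cdot|\Pi_m|.
\]
Now $|\Pi_0|\leq|\supp u|+\sum_{0\leq i<i_1}M_{i,0}(y)$. By Kac's formula, \eqref{eq:mass} and Claim 3, the functions $i_1$, $j_1$ and $h_0$ are integrable on $P_u$.

Apply Birkhoff's theorem to the first return map of the horizontal shift to $P_u$, and to its inverse. For almost every $y\in P_u$ there are $\alpha\geq1$ and $\theta\in\R$ such that
\[
i_m/m\to\alpha,\qquad j_m/m\to\theta\alpha,\qquad h_m/m\to0\qquad\text{as }|m|\to\infty.
\]
Fix such a $y$, with all $y_t$ spanning, and put $x=y_0^\infty$. These limits give (c), while (b) holds by construction. Keeping only every $2r$-th site $z_m$ gives (a). Finally, $f^t(x)=y_t$ for $t\geq1$, so (d) follows from Claim 3 and \eqref{eq:sparse}.
\end{proof}

\paragraph{Reassembling the wire.}
By (d), the wire must sweep out area at a linear rate. We now build periodic configurations that imitate it. Their periods have to share one direction, so that Lemma~\ref{lem:confined} applies with a single constant.

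\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take the data of Proposition~\ref{prop:wire}. For $m<m'$, the \emph{segment} from $z_m$ to $z_{m'}$ is the restriction of $x$ to the sites $(i,j)$ with $i_m\leq i<i_{m'}+2r$. Its \emph{displacement} is $z_{m'}-z_m$, and its \emph{slope} is the slope of that vector. Given a bi-infinite sequence of segments, translate them so that each starts where the previous one ends. By (a) and (b) they agree on overlaps. Each translate of $\Lambda_r$ lies inside one of them, so this \emph{concatenation} belongs to $X$.

Put $\varepsilon=1/(32rk)$. We fix a rational number $\varphi$ as follows.
\begin{itemize}
\item If every segment has slope $\theta$, let $\varphi=\theta$.
\item Otherwise, fix a segment $\gamma$ of slope $\theta'\neq\theta$. Choose $\varphi$ strictly between $\theta$ and $\theta'$, with $|\theta-\varphi|<\varepsilon/(5r)$.
\end{itemize}
Let $\ell(i,j)=j-\varphi i$ and $L=\ker\ell$. In what follows $n$ is large.

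The region $0\leq i<2rn$ is a union of $n$ disjoint bands. By (d), it contains at least $n^2/k$ sites of $\bigcup_{t=1}^n\supp f^t(x)$. On the other hand, the number of its sites with $|\ell|\leq4\varepsilon n$ is at most $2rn(8\varepsilon n+1)<n^2/k$. So there are a site $p_n$ in this region and a time $t_n\leq n$ with
\begin{equation}\label{eq:escape}
f^{t_n}(x)(p_n)\neq0\qquad\text{and}\qquad|\ell(p_n)|>4\varepsilon n.
\end{equation}

Let $\lambda_n$ be the shortest segment from some $z_m$ to some $z_{m'}$ with $i_m\leq-3rn$ and $i_{m'}\geq3rn$. By (a) it lies in the region $|i|\leq4rn$. By (c), its slope tends to $\theta$, and $|\ell|\leq\varepsilon n$ on its support and at its two endpoints.

\medskip
\emph{Claim:} There is $x_n\in X$ that extends $\lambda_n$, is fixed by a non-zero translation, and is supported in $\{|\ell|\leq3\varepsilon n+O(1)\}$.

\emph{Proof:} If every segment has slope $\theta$, concatenate copies of $\lambda_n$. Otherwise, the values of $\ell$ on the displacements of $\lambda_n$ and $\gamma$ are non-zero rationals of opposite signs. Replacing $\ell$ by $-\ell$ if necessary, write them as $a$ and $-a'$ with $a,a'>0$. Here $a\leq2\varepsilon n$, and $a'$ does not depend on $n$. The map
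\[
s\longmapsto\begin{cases}s+a&\text{if }s<a',\\ s-a'&\text{if }s\geq a'\end{cases}
\]
is a rational rotation of $[0,a+a')$. Follow the bi-infinite periodic orbit of $0$, using $\lambda_n$ for each step $+a$ and $\gamma$ for each step $-a'$. The step leaving $0$ at time zero is $+a$, and we put the corresponding copy of $\lambda_n$ in its original position. The concatenation is periodic. At the starting point of each of its segments, $\ell$ differs from its value at the start of the original $\lambda_n$ by less than $a+a'$. This gives the bound on the support. \qed

\medskip
By Lemma~\ref{lem:periodic} we have $x_n\in\calM_L$. Lemma~\ref{lem:confined} then gives $|\ell|\leq3\varepsilon n+O(1)$ on $\tr(x_n)$. But $x_n$ agrees with $x$ on $p_n+\Lambda_{rn}$, so $p_n\in\tr(x_n)$. For large $n$ this contradicts \eqref{eq:escape}.
\end{proof}

\section{A counterexample in dimension three}

We first define self-similar sets, called blocks, and then enforce them by local rules. The second step is a self-simulating tiling in the tradition of Mozes \cite{Mo}, Durand--Romashchenko--Shen \cite{DRS} and especially Fernique--Ollinger \cite{FO}. The additional constraint here is that all information must travel inside the blocks, since every other site carries the symbol $0$.

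In this section, a \emph{direction} is one of the six vectors $\pm e_1,\pm e_2,\pm e_3$, and connectedness in $\Z^3$ refers to steps by these vectors.

\paragraph{Digit sets.}
A \emph{colour} is an element of $\{0,\dots,14\}$. Assign distinct powers $n(c,c')$ of $8$ to the ordered pairs of colours. Let $N_c$ consist of all $n(c,c')$ and $n(c',c)$ as $c'$ varies. A number lies in at most two of the sets $N_c$. Put
\[
h=8\max_{c,c'} n(c,c'),\qquad b=2h+1,\qquad Q=\Lambda_h\subset\Z^3.
\]
A \emph{rod} is the intersection of $Q$ with an axis-parallel line through one of its points. We mark its free coordinate by $*$. Let $D_c$ be the union of the following five families of rods:
\begin{enumerate}[label=(\arabic*)]
\item the rods meeting $N_c\times2N_c\times4N_c$, whose union we call $\Gamma_c$;
\item their images under $p\mapsto-p$;
\item the rods $(*,0,z)$ with $z\equiv c\pmod{15}$;
\item the rods $(0,*,z)$ with $15c\leq|z|<15(c+1)$;
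\item the rods $(n,0,*)$, $(-n,0,*)$ and $(0,2n,*)$, where $n=n(c,c)$.
\end{enumerate}
Define $\pi(p_1,p_2,p_3)=(p_1-p_3,\,p_2-p_3)$. The fibres of $\pi$ are the lines $p+\Z(1,1,1)$.

\begin{lemma}\label{lem:digits}
The sets $D_c$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item $D_c$ is connected, and is the disjoint union of two connected sets $S_c\supset\Gamma_c$ and $T_c\supset-\Gamma_c$.
\item $Q\subset D_c-D_{c'}$ for all colours $c,c'$.
\item One can assign a colour $\kappa(c,d)$ to each pair $(c,d)$ with $d\in D_c$, so that $(c,d)$ is determined by $\kappa(c,d)$ together with $\pi(d)\bmod b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The grids $\Gamma_c$ and $-\Gamma_c$ are connected. They are disjoint, because each point of $\Gamma_c$ has at least two positive coordinates. The first two rods in (5) meet all rods in (3), and they meet $\Gamma_c$ and $-\Gamma_c$ respectively. The third meets $\Gamma_c$ and all rods in (4). So $D_c$ is connected. To obtain $S_c$ and $T_c$, enlarge the two grids by one adjacent unassigned point of $D_c$ at a time.

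(ii) Let $(p_1,p_2,p_3)\in Q$. Family (4) for the colour $c'$ contains rods $(0,*,z)$ for $15$ consecutive values of $z$ with $zp_3\leq0$. For one of them $z+p_3\equiv c\pmod{15}$, and $|z+p_3|\leq h$. Then $(p_1,0,z+p_3)\in D_c$ and $(0,-p_2,z)\in D_{c'}$.

(iii) It suffices to show that each value of $\pi(d)\bmod b$ arises from at most $15$ pairs $(c,d)$. Define the \emph{index} of a rod as its first fixed coordinate minus its second. The map $\pi\bmod b$ is injective on each rod, and parallel rods have disjoint images unless their indices are congruent modulo $b$. All our rods have index in $[-h,h]$, so congruent indices are equal.

The fixed coordinates of a rod in (1) are distinct powers of $2$, so they are determined by the index. Such a rod belongs to family (1) for at most two colours. As there are three axes, family (1) accounts for at most $6$ pairs $(c,d)$, and so does family (2). In each of the families (3), (4) and (5), taken over all colours, the rods are parallel, have distinct indices, and belong to a single colour. The total is at most $6+6+1+1+1=15$.
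\end{proof}

\paragraph{Blocks.}
Fix $S_c$, $T_c$ and $\kappa$ as in Lemma~\ref{lem:digits}. To \emph{inflate} a coloured subset of $\Z^3$, replace each point $v$ of colour $c$ by the points $bv+d$ with $d\in D_c$, and give $bv+d$ the colour $\kappa(c,d)$. Since $Q$ is a transversal for $b\Z^3$, no point is produced twice. A \emph{$k$-block centred at $0$} is obtained by inflating $k$ times the origin, with any colour. Its translate by $o$ is a \emph{$k$-block centred at $o$}, and is contained in $o+\Lambda_{R_k}$, where $R_k=(b^k-1)/2$.

\begin{lemma}\label{lem:blocks}
A $k$-block has at most $15$ points in each fibre of $\pi$. Two $k$-blocks whose centres are at distance at most $R_k$ have a common point.
\end{lemma}

\begin{proof}
For the first statement we show, by induction on $k$, that a point of a $k$-block centred at $0$ is determined by its colour and its image under $\pi$. Consider a point $bv+d$, where $v$ has colour $c$. By Lemma~\ref{lem:digits}(iii), its colour and image determine $(c,d)$. They therefore determine $\pi(v)$, and so $v$ by induction.

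For the second statement we show that the difference set of any two $k$-blocks centred at $0$ contains $\Lambda_{R_k}$. This is clear for $k=0$. The inductive step follows from $\Lambda_{R_{k+1}}=b\Lambda_{R_k}+Q$ and Lemma~\ref{lem:digits}(ii).
\end{proof}

\paragraph{The local rule.}
A non-zero symbol will consist of a position and a register. The positions group the sites into translates of the sets $D_c$. Each such group behaves like a single symbol, whose position is stored in the registers on $S_c$ and whose register is stored in those on $T_c$.

Neighbouring groups communicate through ports. Given colours $c,c'$ and a direction $e$, let $n=n(c,c')$ if $e\in\{e_1,e_2,e_3\}$, and $n=n(c',c)$ otherwise. Consider the two rods parallel to $e$ through $(n,2n,4n)$ and through $-(n,2n,4n)$. Their ends in direction $e$ are the \emph{ports} $s(c,c',e)\in S_c$ and $t(c,c',e)\in T_c$. They satisfy
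\begin{equation}\label{eq:ports}
s(c,c',e)+e=be+s(c',c,-e),\qquad t(c,c',e)+e=be+t(c',c,-e).
\end{equation}

An \emph{instruction} is a pair $(c',R)$, where $c'$ is a colour and $R$ is one of the four names $\Free$, $\Equal$, $\Parent$, $\Next$. A \emph{type} consists of a colour, a flag in $\{0,1\}$, and at most one instruction for each direction. A \emph{position} is a pair $p=(a,d)$, where $a$ is a type, of colour $c$ say, and $d\in D_c$. There are finitely many positions.

To this position we attach a type $\tau(p)$. Its colour is $\kappa(c,d)$. Its flag is $1$ if $d\in S_c$ and $0$ if $d\in T_c$. It has an instruction in direction $e$ exactly in the following mutually exclusive cases.
\begin{enumerate}[label=(I\arabic*)]
\item If $d+e\in D_c$, the instruction is $(\kappa(c,d+e),R)$. Here $R=\Equal$ if $d$ and $d+e$ are both in $S_c$ or both in $T_c$; $R=\Parent$ if $d\in S_c$, $d+e\in T_c$ and $a$ has flag $1$; and $R=\Free$ otherwise.
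\item If $a$ has the instruction $(c',R)$ in direction $e$ and $d=s(c,c',e)$, the instruction is $(\kappa(c',s(c',c,-e)),\Next)$.
\item If $a$ has the instruction $(c',R)$ in direction $e$ and $d=t(c,c',e)$, the instruction is $(\kappa(c',t(c',c,-e)),R)$.
\end{enumerate}

Having defined $\tau$, we interpret each name $R$ as a relation $R_e$ between positions $p=(a,d)$ and $p'=(a',d')$:
\begin{itemize}
\item $\Free_e(p,p')$ always holds.
\item $\Equal_e(p,p')$ means $p=p'$.
\item $\Parent_e(p,p')$ means $\tau(p')=a$. This does not depend on $e$, and we drop the subscript.
\item $\Next_e(p,p')$ means that $\tau(p)$ has an instruction in direction $e$ whose colour is that of $\tau(p')$, and that moreover
\begin{itemize}
\item if $d+e\in Q$, then $p'=(a,d+e)$;
\item if $d+e\notin Q$, then $d'=d+e-be$, and $\tau(p)$ and $\tau(p')$ have the same flag.
\end{itemize}
\end{itemize}

The alphabet $A$ consists of $0$ and of all pairs of positions $(p,m)$ such that $\Parent(p,m)$ holds whenever $\tau(p)$ has flag $1$. We call $p$ the \emph{position} of the symbol and $m$ its \emph{register}. The \emph{colour} of the symbol is that of $\tau(p)$. Let $X\subset A^{\Z^3}$ be the SFT defined by the following rule.
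\begin{quote}
$(\ast)$ If $x(v)=(p,m)$ and $\tau(p)$ has the instruction $(c',R)$ in direction $e$, then $x(v+e)$ is a non-zero symbol $(p',m')$ satisfying $\Next_e(p,p')$ and $R_e(m,m')$.
\end{quote}

\begin{lemma}\label{lem:sound}
For every $x\in X$ and every $k\geq0$, the coloured set $\supp x$ is a disjoint union of $k$-blocks.
\end{lemma}

\begin{proof}
Suppose that $x(v)$ has position $(a,d)$, where $a$ has colour $c$, and put $o=v-d$. By (I1), $(\ast)$ and the connectedness of $D_c$, the symbol $x(o+d')$ has position $(a,d')$ for every $d'\in D_c$. We call $o+D_c$ a \emph{tile} of type $a$ and centre $o$. The tiles partition $\supp x$. Distinct tiles have distinct centres, because $D_c\cap D_{c'}\neq\varnothing$ by Lemma~\ref{lem:digits}(ii).

The $\Equal$ instructions force the register to take a single value $P$ on $o+S_c$ and a single value $M$ on $o+T_c$. The definition of the alphabet, applied at a site of $o+S_c$, gives $\tau(P)=a$. If $a$ has flag $1$, then an edge from $S_c$ to $T_c$ gives $\Parent(P,M)$. So $(P,M)$ is a symbol, and its colour is $c$. Put $\hat x(o)=(P,M)$, and let $\hat x$ vanish at all sites that are not centres.

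Suppose that $a=\tau(P)$ has the instruction $(c',R)$ in direction $e$, and write $s=s(c,c',e)$ and $t=t(c,c',e)$. By (I2), (I3) and $(\ast)$, the sites $o+s+e$ and $o+t+e$ are non-zero. The relation $\Next_e$ between positions shows that each lies in a tile of centre $o+be$, so both lie in the same tile. Since the flags agree, the first lies in its $S$-part and the second in its $T$-part. Writing $\hat x(o+be)=(P',M')$, the conditions on the registers in $(\ast)$ now read $\Next_e(P,P')$ and $R_e(M,M')$.

Thus, for every $w\in Q$, the configuration $x^w(v)=\hat x(w+bv)$ satisfies $(\ast)$. The coloured set $\supp x$ is the disjoint union over $w\in Q$ of the inflation of $\supp x^w$ translated by $w$. The lemma follows by induction on $k$, the case $k=0$ being trivial.
\end{proof}

\begin{lemma}\label{lem:nonzero}
The subshift $X$ contains a non-zero configuration.
\end{lemma}

\begin{proof}
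Call a pattern on a cube \emph{valid} if $(\ast)$ holds whenever both $v$ and $v+e$ lie in the cube. Given a valid pattern on $\Lambda_{R_k}$, we define a pattern on $\Lambda_{R_{k+1}}$. If the site $v$ carries $(P,M)$, and $a=\tau(P)$ has colour $c$, we place at $bv+d$ the symbol
\[
((a,d),P)\quad\text{for }d\in S_c,\qquad ((a,d),M)\quad\text{for }d\in T_c.
\]
These belong to $A$ because $\tau(P)=a$. All other sites receive $0$.

We check that the new pattern is valid. For an instruction (I1), the neighbouring site has the required position and colour. The $\Equal$ conditions are clear. The name $\Parent$ occurs only if $\tau(P)$ has flag $1$, and then $\Parent(P,M)$ holds because $(P,M)\in A$.

Now consider the instructions (I2) and (I3) coming from an instruction $(c',R)$ of $a$ in direction $e$. They need checking only if $v+e\in\Lambda_{R_k}$. In that case $v+e$ carries a symbol $(P',M')$ with $\Next_e(P,P')$ and $R_e(M,M')$. In particular $\tau(P')$ has colour $c'$. By \eqref{eq:ports}, the two neighbouring sites are non-zero, with positions $(\tau(P'),s(c',c,-e))$ and $(\tau(P'),t(c',c,-e))$. These have the colours and flags required by $\Next_e$. Their registers are $P'$ and $M'$, so the conditions on registers hold too.

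Start from any non-zero symbol on $\Lambda_0$, for instance any pair $(p,m)$ for which $\tau(p)$ has flag $0$, and iterate. After one step there is a non-zero site $d$ of norm at most $h/2$. After $k$ steps there is therefore a non-zero site in $b^{k-1}d+\Lambda_{R_{k-1}}$, at distance at least $b^{k-1}h/2$ from the complement of $\Lambda_{R_k}$. Translate these sites to the origin and pass to a limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Lemma~\ref{lem:nonzero}, $X\neq\{0\}$. Let $x\in X$, and let $F$ be a non-empty finite subset of $\supp x$ lying in one fibre of $\pi$. Choose $k\geq1$ with $\operatorname{diam}F\leq R_k$, and partition $\supp x$ into $k$-blocks by Lemma~\ref{lem:sound}. The centres of the blocks meeting $F$ lie in a cube of side $4R_k$, which is covered by $64$ cubes of side $R_k$. By Lemma~\ref{lem:blocks}, each of these smaller cubes contains the centre of at most one block, and each block contains at most $15$ points of $F$. Hence $|F|\leq64\cdot15=960$.
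\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
Grouping sites along a transversal of $\Z^d$ in $G$ turns an SFT over $G$ into an SFT over $\Z^d$, and its cellular automata into cellular automata. So the case $d\leq2$ follows from Theorems~\ref{thm:one} and~\ref{thm:two}, the case $d=0$ being trivial.

If $d\geq3$, fix a subgroup $\Z^3\leq G$ and let $v=(1,1,1)$ in it. Take $X$ from Theorem~\ref{thm:three}. The configurations $x\in A^G$ such that $q\mapsto x(gq)$, $q\in\Z^3$, belongs to $X$ for every $g\in G$ form an SFT different from $\{0\}$. On it, $f(x)(g)=x(gv)$ defines a bijective, asymptotically nilpotent cellular automaton, which cannot be nilpotent.
\end{proof}

\end{document}
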